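# A one-page proof of Sixsmith's characterisation of the Eremenko–Lyubich class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sixsmith proved that the lower limit of $|zf'(z)/f(z)|$ as $f(z)\to\infty$ is $\infty$ for functions in the Eremenko–Lyubich class and $0$ for all other transcendental entire functions. We derive both halves of this theorem from one differential equation. The main step slides a supposed asymptotic curve into a fibre of $f$. The fibre is discrete, so the curve lands on a single point, and this forces the curve to be bounded. No analysis of the singularities of $f^{-1}$ and no covering space theory is needed.

## 1. Introduction

Throughout, $f$ is a transcendental entire function. A number $a\in\mathbb C$ is an *asymptotic value* of $f$ if there is a continuous curve $\gamma\colon[0,1)\to\mathbb C$ with $\gamma(x)\to\infty$ and $f(\gamma(x))\to a$ as $x\to1$. The *Eremenko–Lyubich class* $\mathcal B$ consists of those $f$ whose critical and asymptotic values form a bounded set. Put

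$$
\eta_f=\lim_{R\to\infty}\ \inf_{|f(z)|>R}\left|\frac{zf'(z)}{f(z)}\right|\in[0,\infty].
$$

The limit exists because the infimum is non-decreasing in $R$.

**Theorem** (Sixsmith [S, Theorem 1.1]). *Either $\eta_f=\infty$ and $f\in\mathcal B$, or $\eta_f=0$ and $f\notin\mathcal B$.*

The theorem is equivalent to the two implications

$$
\text{(A)}\quad \eta_f>0\ \Longrightarrow\ f\in\mathcal B,
\qquad\qquad
\text{(B)}\quad f\in\mathcal B\ \Longrightarrow\ \eta_f=\infty .
$$

### Earlier proofs

Implication (B) is due to Eremenko and Lyubich [EL, Lemma 1]. They use the covering properties of $f$ over a neighbourhood of $\infty$, logarithmic coordinates, and Koebe's theorem. Rempe [R] obtained the optimal constant in their estimate.

Implication (A) is Sixsmith's contribution. If $\eta_f>0$, there are clearly no large critical values. To exclude a large asymptotic value, one would like to integrate the inequality $|dz|/|z|\le C\,|df|/|f|$ along an asymptotic curve $\gamma$. The difficulty is that $f\circ\gamma$ can converge and still have infinite length.

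Both earlier proofs overcome this by finding another asymptotic curve, in general for another asymptotic value, whose image is a straight segment. Sixsmith uses Iversen's classification of singularities, theorems of Heins, Lindelöf and Bergweiler–Eremenko, and a new theorem on direct non-logarithmic singularities.

Rempe-Gillen and Sixsmith gave a much shorter proof [RS, Lemma 2.3, Observation 2.6, Corollary 2.7, Proposition 3.1], which is the simplest earlier proof known to me. Specialised to (A), it has the following steps.

1. For a small disc $U$ about a large asymptotic value, find a component of $f^{-1}(U)$ that is not mapped conformally onto $U$.
2. After a Möbius normalisation, continue a branch of $f^{-1}$ with values in that component to a maximal disc, and show that this disc is smaller than $U$.
3. Find a boundary point of the disc into which the branch cannot be continued.
4. Show that the branch tends to $\infty$ at that point.
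5. Integrate the inequality along the preimage of the radius ending there.

### What is new

The theorem is not new; the proof is. We keep the given curve and move each of its points a short distance to a solution of $f(z)=a$. An integration as in step 5 bounds the distance moved. Steps 1–4 are replaced by the fact that *a continuous map from an interval to a discrete set is constant*. The differential equation that moves the points also gives (B), so we prove that implication as well instead of quoting it.

### Results used

Besides first-course complex analysis, we use two textbook theorems.

**The basic theorem on differential equations** [H, Chapters II and V]. Let $X$ be holomorphic on an open set $\Omega\subset\mathbb C$. For $z\in\Omega$ and $s\in\mathbb C$, the problem $u'(t)=sX(u(t))$, $u(0)=z$, has a unique maximal solution $u\colon[0,T)\to\Omega$, where $0<T\le\infty$. If $T<\infty$, then $u(t)$ eventually stays outside each compact subset of $\Omega$ as $t\to T$. On the set of pairs $(z,s)$ with $T>1$, the value $u(1)$ depends continuously on $(z,s)$.

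**Koebe's quarter theorem** [D, Chapter 2]. If $\varphi$ is holomorphic and injective on $\{|s|<\rho\}$, then its image contains the open disc with centre $\varphi(0)$ and radius $\rho|\varphi'(0)|/4$.

Koebe's theorem is used only for (B), as it is in the earlier proofs.

## 2. The proof

### The equation

Under the hypothesis of either (A) or (B), the critical values of $f$ are bounded. So for every sufficiently large $R$, the open set

$$
\Omega=\{z:|f(z)|>R\}
$$

contains neither $0$ nor a zero of $f'$. For such an $R$, call a pair $(z,s)\in\Omega\times\mathbb C$ *admissible* if $|e^sf(z)|>R$. Given an admissible pair, let $u\colon[0,T)\to\Omega$ be the maximal solution of

$$
u'=s\,\frac{f(u)}{f'(u)},\qquad u(0)=z. \tag{1}
$$

Since $(f\circ u)'=s\,(f\circ u)$, we have

$$
f(u(t))=e^{st}f(z). \tag{2}
$$

Let $m=\min\{|f(z)|,|e^sf(z)|\}>R$. By (2), as long as $t\le1$ the solution stays in the closed set $\{|f|\ge m\}$, which lies in $\Omega$. It can therefore leave all compact subsets of $\Omega$ only by tending to infinity:

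$$
\text{if } T\le 1,\ \text{ then } u(t)\to\infty \text{ as } t\to T. \tag{3}
$$

When $T>1$, write $\Phi(z,s)=u(1)$. The map $\Phi$ is continuous where it is defined, takes values in $\Omega$, and satisfies

$$
f(\Phi(z,s))=e^sf(z). \tag{4}
$$

### Proof of (A)

Suppose that $\eta_f>0$. Choose $\varepsilon>0$ and a large $R$ such that $|zf'(z)/f(z)|\ge\varepsilon$ on $\Omega$. Then (1) gives $|u'/u|\le|s|/\varepsilon$, so $\log|u|$ changes by at most $|s|/\varepsilon$ up to time $1$. By (3), $\Phi$ is defined for every admissible pair, and

$$
|z|\le e^{|s|/\varepsilon}\,|\Phi(z,s)|. \tag{5}
$$

Let $\gamma\colon[0,1)\to\mathbb C$ be any curve with $f(\gamma(x))\to a\in\mathbb C$ as $x\to1$, where $|a|>R$. Discarding an initial arc, we may assume that $|f(\gamma(x))-a|<|a|-R$ for all $x$. Then $\gamma$ lies in $\Omega$, and the principal logarithm defines a continuous function

$$
s(x)=-\operatorname{Log}\frac{f(\gamma(x))}{a},
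\qquad\text{with}\quad e^{s(x)}f(\gamma(x))=a\quad\text{and}\quad s(x)\to0 .
$$

Each pair $(\gamma(x),s(x))$ is admissible. By (4), the continuous map $x\mapsto\Phi(\gamma(x),s(x))$ takes its values in the discrete set $f^{-1}(a)$. It is therefore a constant $b$, and (5) gives

$$
|\gamma(x)|\le e^{|s(x)|/\varepsilon}\,|b|\longrightarrow|b|\qquad(x\to1).
$$

So $\gamma$ does not tend to $\infty$. Thus $f$ has no asymptotic value of modulus greater than $R$. Its critical values are also bounded, so $f\in\mathcal B$. ∎

### Proof of (B)

Suppose that $f\in\mathcal B$. Choose a large $R$ that exceeds the moduli of all critical and asymptotic values. If $T\le1$ for some admissible pair, then by (2) and (3) the number $e^{sT}f(z)$ would be an asymptotic value of modulus greater than $R$. So $\Phi$ is again defined for every admissible pair.

Fix $z\in\Omega$ and put $\rho=\log(|f(z)|/R)$. Define $\varphi(s)=\Phi(z,s)$ on the half-plane $H=\{\operatorname{Re}s>-\rho\}$. Since $\varphi$ is continuous and $f$ is locally biholomorphic on $\Omega$, equation (4) shows that $\varphi$ is holomorphic. Moreover,

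$$
\varphi(0)=z,\qquad \varphi'(0)=\frac{f(z)}{f'(z)} .
$$

We claim that $\varphi$ is injective. If not, then by (4) we have $\varphi(s_0+2\pi in)=\varphi(s_0)$ for some $s_0\in H$ and some integer $n\ge1$. As $f$ is injective near $\varphi(s_0)$, equation (4) gives $\varphi(s+2\pi in)=\varphi(s)$ near $s_0$, and hence throughout $H$. So $\varphi(s)=g(e^{s/n})$ for a holomorphic function $g\colon\{|\zeta|>e^{-\rho/n}\}\to\Omega$, and

$$
f(g(\zeta))=\zeta^nf(z).
$$

Since $f$ is bounded on bounded sets, $g(\zeta)\to\infty$ as $\zeta\to\infty$. Thus $g$ has a pole at $\infty$, and by the open mapping theorem its image contains a punctured neighbourhood of $\infty$. On that neighbourhood $|f|>R$. As $f$ is transcendental, this contradicts the Casorati–Weierstrass theorem, and the claim follows.

The function $\varphi$ omits $0$, because $0\notin\Omega$. Koebe's theorem on $\{|s|<\rho\}$ therefore gives $|z|\ge\rho|\varphi'(0)|/4$. That is,

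$$
\left|\frac{zf'(z)}{f(z)}\right|\ \ge\ \frac14\log\frac{|f(z)|}{R}\qquad\text{for all } z\in\Omega. \tag{6}
$$

Hence $\eta_f=\infty$. This proves (B) and completes the proof of the theorem. ∎

## 3. Comparison and credit

The table compares Section 2 with the simplest earlier route, counting only what that route needs for this theorem.

| | Earlier route: [RS] with [EL] or [R] | Section 2 |
|---|---|---|
| Constructions | Inverse branches on maximal discs for (A); tracts and logarithmic coordinates for (B) | Equation (1) for both |
| (A) | Steps 1–4 to produce a special asymptotic curve; a length estimate | Discreteness of $f^{-1}(a)$; a length estimate |
| (B) | The covering theorem for maps without singular values; classification of the coverings of a punctured disc; exclusion of finite degree; Koebe's theorem | Exclusion of a period; Koebe's theorem |

The one tool added is the basic theorem on differential equations. The proof of (A) uses essentially no function theory, since even the discreteness of $f^{-1}(a)$ follows from $f'\neq0$ on $\Omega$. The papers [S] and [RS] contain further theorems, which are neither used nor reproved here.

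Several ingredients are borrowed.

- Equation (1) is the continuous Newton equation with a complex parameter. The use of such equations, together with a linear growth bound, is classical in global inversion theory, where it goes back to Hadamard and Ważewski. See [DGZ], and see [Ra] for related fibration theorems.
- The connection between asymptotic values and trajectories that escape in finite time is also known; see [AM].
- The length estimate behind (5) is common to [S], [RS] and this proof.
- The exclusion of a period is the usual argument against tracts of finite degree, stated without coverings.
- Applying Koebe's theorem to $\varphi$, rather than to $\log\varphi$, is Rempe's idea [R]. Applying it as he does on the whole half-plane, that is, to $\zeta\mapsto\varphi\bigl(2\rho\zeta/(1-\zeta)\bigr)$ on the unit disc, replaces $1/4$ in (6) by his optimal constant $1/2$.

## References

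[AM] A. Alvarez-Parrilla and J. Muciño-Raymundo, *Geometry of transcendental singularities of complex analytic functions and vector fields*, arXiv:2205.13588.

[DGZ] G. De Marco, G. Gorni and G. Zampieri, *Global inversion of functions: an introduction*, NoDEA 1 (1994), 229–248; arXiv:1410.7902.

[D] P. L. Duren, *Univalent Functions*, Springer, 1983.

[EL] A. E. Eremenko and M. Yu. Lyubich, *Dynamical properties of some classes of entire functions*, Ann. Inst. Fourier 42 (1992), 989–1020.

[H] P. Hartman, *Ordinary Differential Equations*, Wiley, 1964.

[Ra] P. J. Rabier, *Ehresmann fibrations and Palais–Smale conditions for morphisms of Finsler manifolds*, Ann. of Math. 146 (1997), 647–691.

[R] L. Rempe, *The Eremenko–Lyubich constant*, arXiv:2105.09053.

[RS] L. Rempe-Gillen and D. Sixsmith, *Hyperbolic entire functions and the Eremenko–Lyubich class: Class $\mathcal B$ or not class $\mathcal B$?*, Math. Z. 286 (2017), 783–800. Numbering follows arXiv:1502.00492.

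[S] D. J. Sixsmith, *A new characterisation of the Eremenko–Lyubich class*, J. Anal. Math. 123 (2014), 95–105; arXiv:1205.1976.
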